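\documentclass[prl,aps,twocolumn,tightenlines,floatfix]{revtex4}
\usepackage{amsmath}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}
\title{Monotonic temperature dependence of the spin to orbital moment ratio in $Sm_{1-x}Gd_{x}Al_{2}$ and the conditions for a spin-orbital compensation point.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The molecular-field model of the zero-moment ferromagnet $Sm_{1-x}Gd_{x}Al_{2}$ is analyzed without a crystal field and with $J$-mixing kept to all orders. In an explicit parameter range that contains the material, we prove that the Sm and Gd spins both gain steadily on the Sm orbital moment from absolute zero to the Curie point. There is therefore at most one compensation temperature, and we give the necessary and sufficient condition for it to exist. The Sm orbital moment exceeds the Sm spin moment by more than 8\% throughout. With the conduction electron polarization fixed at one composition, compensation is predicted for $0.007<x<0.032$.
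\end{abstract}
\maketitle

When about 2\% of the Sm in ferromagnetic $SmAl_{2}$ is replaced by Gd, the net moment vanishes at a temperature $T_{comp}$ well below the Curie point $T_C$ \cite{adachi99}, although the spins remain ordered \cite{adachi01,qiao}. Taylor {\it et al.} \cite{taylor} separated the spin and orbital form factors at $x=0.018$ by x-ray diffraction. They attributed the compensation to the unequal temperature dependence of the two $4f$ moments, with the orbital part dominant below $T_{comp}$ and the spin part above it. Later experiments qualified this picture. Dichroism indicated an anomaly in the ratio of the two moments at $T_{comp}$ \cite{dhesi}. Neutron diffraction found the orbital moment to be the larger on both sides, and pointed to conduction electrons polarized by Gd \cite{chatterji}. Measurements on single compositions leave open whether the balance always drifts in one direction, whether it can be crossed twice, and which alloys reach it. We settle these questions within molecular-field theory.

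The $J=7/2$ multiplet of $Sm^{3+}$ lies only $\Delta\approx1500$K above the $J=5/2$ ground multiplet, and its admixture has long been known to affect the magnetism \cite{vanvleck}, as has the conduction electron polarization \cite{stewart}. The closest earlier theory is that of Adachi, Ino and Miwa \cite{miwa}, who combined these ingredients with a crystal field and obtained ferrimagnet-like magnetization curves numerically. The model used below is theirs in essence, with Gd added and the crystal field removed. Parameters for $SmAl_2$ have since been refined \cite{barla}, and the compensation has been examined by LDA+$U$ \cite{gotsis}. Analytical treatments of the mixing are perturbative \cite{kuzmin}, the most accurate known to us reaching third order in the exchange field \cite{yoshioka}. We know of no earlier proof of monotonicity or of uniqueness. Neither is automatic, since mean-field ferrimagnets show a wide variety of magnetization curves \cite{ali}.

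In this letter each Sm ion is described by
\begin{equation}
H=\lambda\,\mathbf{L}\cdot\mathbf{S}-hS_z,\qquad \Delta=7\lambda/2,
\label{H}
\end{equation}
acting on the whole $^6H$ term ($L=5$, $S=5/2$). We measure energies in units of $\Delta$ and set $t=h/\Delta$, $\beta=\Delta/T$ and $u=\beta t$. The six levels descending from $J=5/2$ are labelled by $\mu=-J_z$. Their exact energies are $-\varepsilon_\mu(t)$ and their spins are $s_\mu=\varepsilon_\mu'(t)$. Averages are taken over these six levels with weights $e^{\beta\varepsilon_\mu}$. Thus the higher multiplets are admixed exactly, but their thermal occupation, about $10^{-5}$ at 128K, is omitted. Put
\[
j=\langle\mu\rangle,\qquad s=\langle s_\mu\rangle,\qquad l=j+s .
\]
The Sm orbital and spin moments are $l$ and $-2s$, in units of $\mu_B$. The Gd spin in the same exchange field is $\sigma=4\coth4u-\frac12\coth(u/2)$. With an exchange constant $K=k\Delta>0$, self-consistency requires
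\begin{equation}
t=k\,[(1-x)s+x\sigma],\qquad 0\le x<1 .
\label{sc}
\end{equation}
The conduction electrons add constant fractions $p$ and $p'$ to the Sm and Gd spin moments. The net moment along the orbital direction is then
\begin{equation}
M=(1-x)(j-\kappa s)-\kappa'x\sigma ,
\label{M}
\end{equation}
where $\kappa=1+2p$ and $\kappa'=2+2p'$ may be any positive numbers. The Curie point $\beta_C=\Delta/T_C$ will be shown to satisfy
\begin{equation}
\frac1k=(1-x)\Big(\frac{125}{84}\beta_C+\frac{20}{7}\Big)+\frac{21}{4}x\beta_C .
\label{Tc}
\end{equation}
We consider temperatures $T\le\Delta/10$ and assume
\begin{equation}
T_C\le\Delta/10,\qquad k\,(1.95+1.55x)\le1/10 .
\label{hyp}
\end{equation}
For $Sm_{1-x}Gd_xAl_2$ this covers $x\le0.09$. Our results are the following.

(i) For $T<T_C$ there is exactly one solution $t>0$. Along it both $s/j$ and $\sigma/j$ increase strictly with $T$. Between $T=0$ and $T_C$ they run over
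\begin{equation}
\frac{2s_0}{5}<\frac sj<\frac57+\frac{48T_C}{35\Delta},\qquad
\frac75<\frac\sigma j<\frac{63}{25},
\label{range}
\end{equation}
where $s_0=s_{5/2}(t_0)$ and $t_0=k[(1-x)s_0+7x/2]$.

(ii) The ratio $l/2s$ of the Sm moments decreases strictly with $T$ and always exceeds 1.08.

(iii) $M$ vanishes at some $0<T_{comp}<T_C$ if and only if
\begin{equation}
\frac{25}{63}\Big[1-\kappa\Big(\frac57+\frac{48T_C}{35\Delta}\Big)\Big]
<\frac{\kappa'x}{1-x}<\frac{5-2\kappa s_0}{7}.
\label{window}
\end{equation}
The zero is then unique and simple, with $M>0$ below it and $M<0$ above it.

(iv) At fixed $k$ and $\kappa'\ge\kappa$, the concentrations that satisfy (\ref{hyp}) and (\ref{window}) form an interval, on which $T_{comp}$ decreases strictly with $x$.

The proof proceeds from bounds on the six levels to bounds on their thermal averages, and then to Eq.~(\ref{sc}). Every constant in it is the value of an elementary expression given in the text.

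At fixed $\mu$, $H$ is tridiagonal in $J$. The multiplet energies are $E_J=[J(J+1)-35/4]/7$, and the standard matrix elements \cite{condon} are $\langle J|S_z|J\rangle=a_J\mu$ and $|\langle J+1|S_z|J\rangle|^2=b_J$, with
\begin{align*}
a_J&=\frac{85}{8J(J+1)}-\frac12,\\
b_J&=\frac{(\frac{289}{4}-I^2)(I^2-\frac{25}{4})(I^2-\mu^2)}{4I^2(4I^2-1)},\quad I=J+1 .
\end{align*}
Write $a=a_{5/2}=5/7$, $b=b_{5/2}=\frac{15}{98}(\frac{49}{4}-\mu^2)$ and $\varepsilon_\mu=a\mu t+\phi_\mu$. Eliminating the excited multiplets gives $\phi_\mu=bt^2G_{7/2}$, where
\begin{equation}
G_J^{-1}=1+\frac{(a-a_J)\mu t+\phi_\mu}{E_J}-B_Jt^2G_{J+1},
\label{cf}
\end{equation}
$B_J=b_J/(E_JE_{J+1})$ and $B_{15/2}=0$. For $t\ne0$ the eigenvalues of the tridiagonal matrix are simple, so this branch remains the lowest level of its sector.

Let $n=|\mu|$, $y=34n/63$ and $B=B_{7/2}$. For $\mu=n$, Eq.~(\ref{cf}) gives
\[
G_{7/2}=1-yt+\sum_{m\ge2}f_mt^m,\qquad f_2=y^2-b+B,
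\]
and $\mu=-n$ follows from $t\to-t$. For every $J\ge7/2$ we have $E_J\ge1$, $|a-a_J|n/E_J\le y$ and $B_J\le B$. By induction on the order in $t$, the coefficients of each $G_J$ are therefore bounded in modulus by those of the solution $F=\sum F_mt^m$ of $F^{-1}=1-yt-(b+B)t^2F$. Explicitly,
\begin{equation}
t^2F=\frac{1-yt-Q}{2(b+B)},\qquad (t^2F)''=\frac{2}{Q^3},
\label{maj}
\end{equation}
where $Q^2=(1-yt)^2-4(b+B)t^2$. The series converges for $|t|\le1/4$.

The quantity that controls the ratio of the moments is $w_\mu=\phi_\mu'/t$, because
\begin{equation}
s_\mu=a\mu+tw_\mu,\qquad s=aj+tW,\qquad W=\langle w_\mu\rangle .
\label{W}
\end{equation}
To bound it, let $U(t)=[(t^2F)'/t]'=\sum m(m+2)F_mt^{m-1}$. At $t=0.1$ the odd terms with $m\ge3$ sum to $R_o$, and the even terms with $m\ge4$ to $tR_e$, where
\begin{align*}
R_o&=\tfrac12[U(0.1)+U(-0.1)]-3y,\\
R_e&=5[U(0.1)-U(-0.1)]-8(y^2+b+B).
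\end{align*}
Now write $w_{\pm n}=\alpha_n\mp t\gamma_n$. For $0<t\le0.1$, termwise comparison gives
\[
\Big|\frac{\alpha_n}{b}-2-4f_2t^2\Big|\le\frac{R_et^2}{4},\qquad
\Big|\frac{\gamma_n}{b}-3y\Big|\le\frac{R_o}{3}.
\]
The resulting ranges are listed in table~\ref{tab}. In the same way, the part of $w'_{n}$ that is even in $\mu$ is at most $b(8f_2+R_e)t$, and the odd part is at most $-b(3y-R_o)$.

\begin{table}
\caption{Constants of the three pairs of levels. The last two rows are bounds valid for $0<t\le0.1$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
$n$ & $1/2$ & $3/2$ & $5/2$\\ \hline
$b$ & 1.8367 & 1.5306 & 0.9184\\
$y$ & 0.2698 & 0.8095 & 1.3492\\
$B$ & 0.9830 & 0.8847 & 0.6881\\
$f_2$ & $-0.7809$ & 0.0094 & 1.5901\\
$U(0.1)$ & 4.047 & 6.740 & 9.238\\
$U(-0.1)$ & $-1.549$ & 0.556 & 2.218\\
$R_o$ & $<0.45$ & $<1.23$ & $<1.69$\\
$R_e$ & $<4.9$ & $<6.4$ & $<7.7$\\
$\alpha_n$ & $[3.59,3.68]$ & $[3.03,3.09]$ & $[1.83,1.92]$\\
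$\gamma_n$ & $[1.2,1.8]$ & $[3.0,4.4]$ & $[3.1,4.3]$
\end{tabular}
\end{ruledtabular}
\end{table}

We next treat $\beta\ge10$ and $0<t\le0.1$ as independent variables, and let $D$ stand for either $\beta\partial_\beta$ or $t\partial_t$. The four inequalities we need are
\begin{equation}
DW<0,\quad D\frac{\sigma}{j}<0,\quad \partial_t\frac jt<0,\quad \partial_\beta s>0 .
\label{key}
\end{equation}
For any function $f$ of the level,
\[
D\langle f\rangle=\langle Df\rangle+u\,\Cov(f,v).
\]
Here $v_\mu=s_\mu(t)$ if $D=t\partial_t$, while $v_\mu$ is the mean of $s_\mu(t')$ over $0<t'<t$ if $D=\beta\partial_\beta$. The estimates are linear in $v$, so it is enough to take $v_\mu=s_\mu(t')$ with any $t'\le t$.

Table~\ref{tab} gives $w_{\mu-1}-w_\mu\le1.39$, and hence $v_\mu-v_{\mu-1}>0.8a$. Both $s_\mu$ and $v_\mu$ increase with $\mu$, which proves $\partial_\beta s>0$. Writing the covariance as a sum over pairs of levels, we also obtain
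\begin{equation}
\Cov(\mu,v)\ge0.8a\,\Var\,\mu .
\label{c1}
\end{equation}

For the first inequality we group the levels $\pm n$ together. Let $P_n$ be their joint probability, $z=au$ and $A_n=\beta(\varepsilon_n-\varepsilon_{-n})/2$. Integrating the bounds on $\gamma_n$ yields
\begin{equation}
(1-1.7t^2)\,nz\le A_n\le nz .
\label{A}
\end{equation}
Thus $A_n$ increases with $n$, and $j=\sum P_nn\tanh A_n>0$. Since $A_n\ge7nt$, concavity gives $\tanh A_{3/2}\ge7.8t$ and $\tanh A_{5/2}\ge9.4t$. If $f_{\pm n}=f^e_n\pm f^o_n$, the mean of $f$ within a pair is $\bar f_n=f_n^e+f_n^o\tanh A_n$, and
\begin{equation}
\Cov(f,g)=\sum_n\frac{P_nf^o_ng^o_n}{\cosh^2A_n}+\Cov_P(\bar f,\bar g).
\label{pair}
\end{equation}
The table shows that $w^o_n<0<v^o_n$. It also shows that $\bar w_n$ decreases with $n$, since $3.59-0.18>3.09$ and $3.03-0.44>1.92$. In contrast $\bar v_n$ increases, because
\[
\bar v_{n+1}-\bar v_n\ge0.68\tanh A_{n+1}-1.26t>0 .
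\]
Oppositely ordered sequences have negative covariance, so Eq.~(\ref{pair}) gives $\Cov(w,v)<0$. By the same argument $\Cov(w,\mu)<0$.

The mean of $w'$ within a pair is at most
\[
b\,[(8f_2+R_e)t-(3y-R_o)\tanh A_n].
\]
For $n=1/2$ both terms are negative. For the other pairs the bracket is negative because $6.5<1.19\times7.8$ and $20.5<2.35\times9.4$. Hence $\langle w'\rangle<0$, and $DW<0$ for both choices of $D$.

Near $T_C$ a sharper form of (\ref{c1}) is required. The logarithmic $t$-derivative of the weight of pair $n$ is $\beta\bar v_n$, with $t'=t$. This increases with $n$, and the three weights are equal at $t=0$. So $P_n$ increases with $n$, and $\langle\alpha\rangle\le(3.68+3.09+1.92)/3<2.9$. As $\langle\mu\alpha\rangle\ge1.83j$, we get $\Cov(\mu,\alpha)\ge-1.07j$. The increments of the odd part of $v$ are at least $a(1-5.1t^2)$. Therefore
\begin{equation}
\Cov(\mu,v)\ge a(1-5.1t^2)\,\Var\,\mu-1.07\,tj .
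\label{c2}
\end{equation}

The two remaining inequalities in (\ref{key}) follow by comparison with the unmixed multiplet. This has weights $e^{z\mu}$, mean $j_0=3\coth3z-\frac12\coth(z/2)$ and variance $V_0=dj_0/dz$. Define
\[
\eta_0=\frac{zV_0}{j_0},\qquad \eta=\frac u\sigma\frac{d\sigma}{du}=D\ln\sigma .
\]
From the table, $0.77\le\phi_\mu/t^2\le1.90$, so the six exponents $\beta\phi_\mu$ lie within $\Lambda=1.13ut$ of one another. With $Z=\sum e^{\beta\varepsilon_\mu}$ we have
\begin{align*}
Z\,\Var\,\mu&=\min_c\sum_\mu e^{z\mu+\beta\phi_\mu}(\mu-c)^2,\\
Zj&=\sum_n n\,e^{zn+\beta\phi_n}(1-e^{-2A_n}).
\end{align*}
We replace $\beta\phi_\mu$ by its extreme values, as in the bounded perturbation argument of Ref.~\cite{holley}. Using (\ref{A}) and the concavity of $1-e^{-2A}$, we find
\begin{equation}
e^{-\Lambda}\eta_0\le\frac{z\,\Var\,\mu}{j}\le\frac{e^{\Lambda}\eta_0}{1-1.7t^2}.
\label{comp}
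\end{equation}

Two sets of estimates for $\eta_0$ and $\eta$ are needed. For small $u$, recall that both Brillouin functions have partial fraction expansions of the form $u\,g(u^2)$, with $g(X)=\sum_ic_i/(X+d_i)$ and $c_i,d_i>0$. Such a $g$ is log-convex. It follows that $(1-\eta_0)/u^2$ and $(1-\eta)/u^2$, each equal to $-2g'/g$, are positive and decreasing. The first is $0.629$ at $u=0$ and $0.398$ at $u=1$. The second is $0.925$ at $u=0.8$ and $0.692$ at $u=1$. Consequently
\begin{equation}
\begin{aligned}
&\eta_0-\eta>0.29u^2 &&(u\le0.8),\\
&\eta<\eta_0<1-0.39u^2 &&(u\le1).
\end{aligned}
\label{small}
\end{equation}

For large $u$, write $V_0=C/[4\sinh^2(z/2)]$, where $C=1-36\sinh^2(z/2)/\sinh^23z$ is increasing, and put $r=a\sigma/j_0$. Since $d\sigma/du<1/[4\sinh^2(u/2)]$,
\begin{equation}
\frac{\eta_0}{\eta}>Cr\,\frac{\sinh^2(u/2)}{\sinh^2(z/2)}>1.8\,Cr\,e^{0.115u}.
\label{ratio}
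\end{equation}
The last step holds because the logarithm of the quotient is convex in $u$, and its tangent at $u=1.5$ is $0.5884+0.1159u$. At $u=1$ we have $C=0.729$, $\sigma=2.921$, $j_0=1.625$ and $r=1.284$. For $u\ge1$ this gives $r>2.92a/2.5>0.83$, so $\eta_0>\eta$ by (\ref{ratio}). In view of (\ref{small}), $d\ln r/d\ln u=\eta-\eta_0$ is negative for all $u$, and $r$ decreases to its limit 1. As $C>0.58$ at $u=0.8$, we have $Cr>0.72$ both on $[0.8,1]$ and beyond. Therefore
\begin{equation}
\eta_0>1.29\,e^{0.115u}\eta\qquad(u\ge0.8).
\label{large}
\end{equation}

We can now combine these bounds, remembering that $t\le\min(u,1)/10$. For $u\le0.8$, Eqs.~(\ref{c2}), (\ref{comp}) and (\ref{small}) give
\[
D\ln j\ge\eta_0-(0.051+0.113+0.107)u^2>\eta .
\]
For $u\ge0.8$, Eqs.~(\ref{c1}), (\ref{comp}) and (\ref{large}) give
\[
D\ln j\ge0.8\,e^{-0.113u}\eta_0>\eta .
\]
This proves $D(\sigma/j)<0$.

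Finally, $\Cov(w,\mu)<0$ implies $t\partial_t\ln j<z\,\Var\,\mu/j$. For $u\le1$ the upper bound in (\ref{comp}) is less than one by (\ref{small}). For $u\ge1$ we use $\eta_0\le z/[6.48\sinh^2(z/2)]$. The logarithmic $z$-derivative of this expression is $1/z-\coth(z/2)<-1/2$, so its product with $e^{0.113u}$ is largest at $u=1$, where it is below $0.93$. The bound is again less than one, and all four inequalities (\ref{key}) are established.

We return to the self-consistency condition, which reads $\Psi=1/k$ with
\[
\Psi(\beta,t)=(1-x)\Big(\frac{aj}{t}+W\Big)+\frac{x\sigma}{t}.
\]
There is no solution with $t\ge0.1$. Indeed, $s_\mu\le5/2$ and (\ref{hyp}) exclude $t\ge0.13$. The table gives $s_\mu(0.1)<1.95$, and (\ref{maj}) gives $s_\mu'\le2b/Q^3<7$ for $t\le0.13$. For $0.1\le t\le0.13$ the right side of (\ref{sc}) is then less than $0.1+7k(t-0.1)\le t$.

On $0<t\le0.1$, Eq.~(\ref{key}) and the concavity of $\sigma$ show that $\partial_t\Psi<0$ and $\partial_\beta\Psi>0$. As $t\to0$,
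\[
\frac jt\to\frac{25\beta}{12},\qquad W\to\frac{20}{7},\qquad\frac\sigma t\to\frac{21\beta}{4}.
\]
Hence a positive solution exists precisely when $\beta$ exceeds the $\beta_C$ of Eq.~(\ref{Tc}). It is unique and analytic in $\beta$, with $dt/d\beta>0$. It also minimizes the molecular-field free energy, whose $t$-derivative is $t(1/k-\Psi)$.

On warming, $\beta$ and $t$ both fall, so by (\ref{key}) both $W$ and $\sigma/j$ rise with nonzero slope. Eliminating $t$ between (\ref{sc}) and (\ref{W}) gives the identity
\begin{equation}
\frac sj=a+\frac{kW\,[(1-x)a+x\sigma/j]}{1-(1-x)kW}.
\label{id}
\end{equation}
Since $0<W<3.9$ and $k<0.052$, the right side is increasing in both quantities, and $s/j$ rises too. The limits above give the upper values in (\ref{range}). At $T=0$ only $\mu=5/2$ is occupied, which gives the lower ones. This proves (i). Statement (ii) follows from $l/2s=(1+j/s)/2$ and $s/j<0.852$. By (\ref{M}), $M/j$ has a strictly negative temperature derivative. It vanishes if and only if it is positive at $T=0$ and negative at $T_C$, and that is (iii).

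For (iv), note that $T_C$ increases with $x$ by (\ref{Tc}). So do $t_0$ and $s_0$, because $\varepsilon_{5/2}$ is convex. The outer members of (\ref{window}) therefore decrease with $x$ while the middle one increases, and the allowed set is an interval. At fixed $T$, the solution $t$ increases with $x$ because $\sigma>j>s$. Moreover
\[
\frac Mt=(1-x)\,\frac{j+(\kappa'-\kappa)s}{t}-\frac{\kappa'}{k},
\]
and both $j/t$ and $s/t$ decrease with $t$. Thus $M/t$ decreases with $x$, and by (iii) its zero moves to lower temperature. This completes the proof.

These results can be set against the measured properties of the alloys. The following figures are evaluations of the formulas above, with the series for $G_{7/2}$ stopped at $f_2$, and play no part in the proof. Taking $\Delta=1500$K and $T_C=128$K at $x=0.018$ \cite{taylor} fixes $K=71.3$K. At the observed $T_{comp}=84$K, Eq.~(\ref{sc}) gives $t=0.0703$, $j=1.81$, $s=1.45$ and $\sigma=3.10$. If $p'=p$, compensation there requires $p=0.082$, and no parameter is left free.

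Undoped $SmAl_2$ then has orbital and spin moments of $4.4\mu_B$ and $-3.9\mu_B$, close to the values $4.3\mu_B$ and $-3.8\mu_B$ quoted in Ref.~\cite{taylor}. The condition (\ref{window}) becomes
\[
0.007<x<0.032 .
\]
Experimentally the pure compound does not compensate \cite{chatterji}. Compensation is reported up to $x=0.03$, and at $x=0.04$ only with the help of an applied field \cite{sumithra}. For $x=0.024$ we obtain $T_{comp}\approx62$K, against a measured 66--67K \cite{chatterji}. The conduction electron moment at that point is less well reproduced, being $0.28\mu_B$ against a neutron estimate of $0.15(2)\mu_B$.

Two mechanisms contribute, and by (i) they act in the same direction at every temperature. The admixture is strongest in the levels of small $|\mu|$, which fill on warming. It lowers $l/2s$ from 1.15 at $T=0$ to 1.10 at $T_C$. The Gd spin also disorders more slowly than the Sm angular momentum, and $\sigma/j$ rises by the factor $9/5$ whatever the parameters. This factor could be tested by element-resolved dichroism. At $x=0.018$ the two mechanisms supply about 60\% and 40\% of the fall in $M/j$.

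The mechanism proposed by Taylor {\it et al.} is thus confirmed in the model, but the Sm moments themselves never cross, in agreement with Ref.~\cite{chatterji}. At $T_{comp}$ the total $4f$ moment equals the conduction electron moment in magnitude, and does not vanish if $p,p'>0$. A field that aligns $M$ will reverse both Sm moments there. In zero field their ratio and the free energy are analytic through $T_{comp}$. This accounts for the featureless specific heat \cite{taylor}, and it places the anomaly of Ref.~\cite{dhesi} outside the zero-field model. We stress that the proof does not cover the crystal field or fluctuations about the molecular field. Either may shift the limits in (\ref{window}), and we do not claim uniqueness in their presence.

In conclusion, we have proved that in the molecular-field model of $Sm_{1-x}Gd_xAl_2$, to all orders in the $J$-mixing, warming always moves the balance from orbital towards spin magnetism. Compensation can occur only once and only in that direction. It occurs exactly under the condition (\ref{window}), and it needs no crystal field. The Sm $4f$ shell stays orbitally dominated, so the balance is completed by the Gd and conduction electron spins.

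\end{document}
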